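\documentclass[a4paper,11pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=1pt,topsep=2pt,parsep=1pt}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\mathtt{p}}
\newcommand{\q}{\mathtt{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gep}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

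\begin{document}

\title{Non-linear conductances of Galton--Watson trees with finite mean:\\ almost sure asymptotics at and near criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the $p$-conductance of the first $n$ generations of a supercritical Galton--Watson tree, and more general concave recursions, assuming only that the offspring distribution has a finite mean. We prove that the normalized conductance converges almost surely to the Seneta--Heyde limit of the branching process, simultaneously in the subcritical, critical and near-critical regimes. The expectation is a correct normalization if and only if the Kesten--Stigum condition holds. Near criticality we also find an asymptotic equivalent of the expectation, for every offspring distribution, in terms of an explicit one-dimensional iteration. Ayuso Ventura and Berger had obtained sharp asymptotics under a moment of order $p/(p-1)$, and bounds up to constants for heavy tails. As an application, we determine the quenched connection probability of the random cluster model with cluster weight in $(0,2]$ throughout the critical window. This includes the exact constant for the critical Ising magnetization when the degrees follow a power law.
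\end{abstract}

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction and main results}

Let $T$ be a Galton--Watson tree whose offspring variable $Z$ has mean $m\in(1,\infty)$. This is our only standing assumption on $Z$; in particular $T$ may have leaves. We write $|v|$ for the generation of a vertex $v$, $Z_k$ for the size of generation $k$, and $\cF_k$ for the $\sigma$-field generated by the tree up to generation $k$. By the Seneta--Heyde theorem \cite[Ch.~5]{LP}, there are constants $c_k>0$ such that
\begin{equation}\label{eq:SH}
c_{k+1}/c_k\to m\,,\qquad Z_k/c_k\to W<\infty\quad\text{a.s.},
\end{equation}
and $W>0$ a.s.\ on survival. By the Kesten--Stigum theorem \cite[Ch.~12]{LP}, if $\bE[Z\log^+Z]<\infty$ one can take $c_k=m^k$, and then $\bE[W]=1$. We always make this choice in that case. If $\bE[Z\log^+Z]=\infty$, then $Z_k/m^k\to0$ a.s.

We are interested in how fast the conductance between the root and generation $n$ decays when resistances grow exponentially. In the linear critical case, with an additional noise on the resistances, this was studied in \cite{ABBL,CHL}. Ayuso Ventura and Berger~\cite{AVB} treated $p$-conductances and general growth rates, and applied their results to the random cluster model. Their sharp results require a finite moment of order $p/(p-1)$. Our aim is to obtain sharp results with no moment or regularity condition.

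\subsection{Concave recursions on trees}

Fix $s>0$, put $q:=s+1$, and fix an interval $I=[R_-,R_+]$ with $0<R_-<1/m<R_+<1$. For each $R\in I$ we are given a concave function $g=g_R:\RR_+\to\RR_+$. We assume that there are constants $\kappa_1,\kappa_2,\kappa_3>0$ such that, for all $x>0$ and $R,R'\in I$,
\begin{gather}
\frac{x}{(1+\kappa_1x^s)^{1/s}}\leq g_R(x)\leq\frac{x}{(1+\kappa_2x^s)^{1/s}}\,,\label{hyp:g}\\
g_R(x)\leq e^{\kappa_3|R-R'|}\,g_{R'}(x)\,.\label{hyp:Lip}
\end{gather}
Condition \eqref{hyp:g} is the one used in \cite{AVB}, and goes back to Pemantle and Peres \cite{PP}. Condition \eqref{hyp:Lip} is void if $g$ does not depend on $R$. Note that $g$ is non-decreasing and bounded. We set $f:=Rg$ and define $B_n=B_n(R)$ by
\begin{equation}\label{def:rec}
B_0=+\infty\,,\qquad B_{n+1}=\sum_{|v|=1}f(B_n^v)\,,
\end{equation}
where a superscript $v$ means that a quantity is computed on the subtree rooted at $v$. The sequence $B_n$ is non-increasing, and we denote its limit by $B_\infty$. We write
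\[
\lambda:=mR\,,\qquad b_n:=\bE[B_n]\,.
\]
For $g(x)=x(1+x^s)^{-1/s}$ and $p=1+1/s$, the variable $B_n$ is the $p$-conductance between the root and generation $n$, when edges arriving in generation $k$ have resistance $R^{-k}$; see \cite[\S1.2]{AVB}.

A sequence of pairs $(n,R)\in(\NN\cup\{\infty\})\times I$ is called \emph{admissible} if
\[
n\to\infty\quad\text{and}\quad\limsup\lambda\leq1\,,\qquad\text{with $\lambda>1$ whenever $n=\infty$}.
\]
These are exactly the sequences along which $b_n$ is positive and tends to $0$ (see Lemma~\ref{lem:means} and the comment after it). They include the subcritical and critical cases, the whole critical window, and the infinite tree with $\lambda\downarrow1$.

\subsection{Main results}

\subsubsection{Almost sure behavior}

Define the deterministic quantities
\begin{equation}\label{def:bhat}
k=k(n,R):=\min\{i\geq0:\ c_i\,b_{n-i}\geq1\}\,,\qquad \hat b_n:=R^{k}c_k\,b_{n-k}\,.
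\end{equation}

\begin{theorem}\label{thm:as}
There is an event of probability one on which, along every admissible sequence,
\[
B_n/\hat b_n\longrightarrow W\,.
\]
Moreover, the following holds along every admissible sequence.
\begin{enumerate}[label=(\roman*)]
\item If $\bE[Z\log^+Z]<\infty$, then $\hat b_n\sim b_n$. Hence $B_n/\bE[B_n]\to W$ a.s., and this convergence holds in $L^r$ for every $r\geq1$ such that $\bE[Z^r]<\infty$.
\item If $\bE[Z\log^+Z]=\infty$, then $\hat b_n/b_n\to0$. Hence $B_n/\bE[B_n]\to0$ a.s.
\end{enumerate}
\end{theorem}

In \cite[Thm.~1.8]{AVB}, the convergence $B_n/b_n\to W$ is proved in $L^q$ when $\bE[Z^q]<\infty$, and almost surely when in addition $R$ is constant. The difficulty caused by a varying $R$ is discussed in \cite[Rem.~5.2]{AVB}. Theorem~\ref{thm:as} removes both restrictions, and its null set does not depend on the sequence. The moment conditions in (i) cannot be weakened, by (ii) and because $\bE[B_n^r]\geq (b_n/m)^r\,\bE[Z^r]$ by Jensen's inequality.

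\subsubsection{Asymptotics of the expectation}

We need the function that linearizes $f$, a classical object of iteration theory \cite{Koenigs}:
\begin{equation}\label{def:Phi}
\Phi(x)=\Phi_R(x):=\lim_{j\to\infty}R^{-j}f^{\circ j}(x)\,.
\end{equation}
For $p$-conductances it equals $x\,(1+x^s/(1-R^s))^{-1/s}$. Consider the one-dimensional iteration
\begin{equation}\label{def:H}
u_0=1\,,\quad u_{n+1}=H(u_n)\,,\qquad\text{where}\quad
H(y):=\begin{cases}\lambda\,\bE[g(Wy)]&\text{if }\bE[Z^q]<\infty\,,\\[2pt] \bE[\Phi(RZy)]&\text{if }\bE[Z^q]=\infty\,.\end{cases}
\end{equation}
The sequence $(u_n)$ is monotone and bounded, and we denote its limit by $u_\infty$.

\begin{theorem}\label{thm:mean}
For every offspring distribution with $m\in(1,\infty)$, the following holds.
\begin{enumerate}[label=(\roman*)]
\item There are $\delta,C>0$ such that $C^{-1}u_n\leq b_n\leq Cu_n$ for all $n\geq1$ and all $R\in I$ with $\lambda\leq1+\delta$.
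\item Along every admissible sequence such that $\lambda\to1$, we have $b_n\sim u_n$.
\item For fixed $R$ with $\lambda<1$, the ratio $b_n/u_n$ converges to a limit in $(0,\infty)$.
\end{enumerate}
\end{theorem}

The appearance of $\Phi$ can be understood as follows. With heavy tails, the non-linearity is mostly felt at rare vertices with about $1/b_n$ children. Such a vertex carries a value $x$ of order one. This value then goes through $f$ at each of its ancestors, and contributes about $R^j\Phi(x)$ after $j$ steps.

Under regular variation the iteration can be solved. In cases (a) and (b) below, we assume that $(x-g_R(x))/x^q$ has a limit $\kappa$ as $x\downarrow0$ and $R\to1/m$.
\begin{enumerate}[label=(\alph*)]
\item If $\bE[Z^q]<\infty$, put $\nu=s$ and $h(y)=\kappa\,\bE[W^q]\,y^s$.
\item If $M(x):=\bE[(Z\wedge x)^q]$ is slowly varying and unbounded, put $\nu=s$ and
\[
h(y)=\frac{\kappa}{m^q-m}\,M(1/y)\,y^s\,.
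\]
\item If $\bP(Z>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<q$, put $\nu=\alpha-1$ and
\[
h(y)=\frac{\bP(Z>1/y)}{m^{\alpha}\,y}\int_0^\infty\big(1-\Phi_{1/m}'(t)\big)\,t^{-\alpha}\,\dd t\,.
\]
\end{enumerate}
In each case $h$ is regularly varying at $0$ with index $\nu$, and $h^{-1}$ denotes an asymptotic inverse.

\begin{corollary}\label{cor:RV}
In cases (a), (b) and (c), along every admissible sequence such that $\lambda\to1$, we have $B_n/b_n\to W$ a.s.\ and
\begin{equation}\label{eq:RV}
b_n\sim(\lambda\wedge1)^n\;h^{-1}\Big(\frac{|\lambda-1|}{1-e^{-\nu n|\lambda-1|}}\Big)\,.
\end{equation}
For $\lambda=1$, the argument of $h^{-1}$ is to be read as $1/(\nu n)$.
\end{corollary}

The equivalent in case (a) is that of \cite[Prop.~1.9]{AVB}. In cases (b) and (c), \cite[Thm.~1.10]{AVB} gives bounds up to constants. As an example, suppose that $\bP(Z>x)\sim ax^{-\alpha}$ with $1<\alpha<q$, and take $R=1/m$. The integral in (c) is then a Beta integral, and the $p$-conductance satisfies, almost surely,
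\[
n^{1/\nu}B_n\longrightarrow W\,\bigg(\frac{a\,\Gamma(1-\nu/s)\,\Gamma(p+\nu/s)}{m^{\alpha}\,(1-m^{-s})^{\nu/s}\,\Gamma(p)}\bigg)^{-1/\nu}\,.
\]

For $\lambda\leq1-1/n$, the upper and lower bounds of \cite[Thm.~1.10]{AVB} do not match, and the authors expect the upper one to be the truth. The next result confirms this, under the hypothesis that they use for their lower bound.

\begin{corollary}\label{cor:gap}
Assume that $\bE[(Z\wedge x)^q]\leq L(x)x^{q-\alpha}$ for $x\geq1$, with $\alpha\in(1,q]$ and $L$ slowly varying. Let $h_0$ be an increasing bijection of $\RR_+$ with $h_0(y)\sim L(1/y)y^{\alpha-1}$ as $y\downarrow0$. Then there is $c>0$ such that $b_n\geq c\,\lambda^nh_0^{-1}(1-\lambda)$ for all $n\geq1$ and all $R\in I$ with $\lambda<1$.
\end{corollary}

\begin{remark}
As in \cite[Thm.~1.8]{AVB}, we keep $R$ away from $0$, and the resistances are not random. For linear conductances with random multiplicative weights, Rousselin \cite{Rou} proved almost sure convergence at criticality and, when the martingale limit has a heavy tail, found the order of the expectation. That model is not covered here.
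\end{remark}

\subsection{Organisation of the paper}

Section~\ref{sec:RCM} applies the results to the random cluster model. The proofs are organized as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} collects properties of $\Phi$ and a priori moment bounds.
\item Section~\ref{sec:LLN} proves a law of large numbers that is uniform in $(n,R)$, by a chaining argument along the generations.
\item Section~\ref{sec:conv} deduces Theorem~\ref{thm:as} by cutting the tree at an intermediate generation. Such a cut is also used in \cite{CHL,AV,AVB}. Here it is placed within a bounded distance of $k(n,R)$, which is what allows us to work with a first moment only.
\item Section~\ref{sec:mean} proves Theorem~\ref{thm:mean} and the two corollaries.
\end{itemize}

\section{The (near) critical random cluster model on a quenched tree}\label{sec:RCM}

Fix $\q\in(0,2]$. Consider the first $n$ generations of $T$, with all vertices of generation $n$ identified. The wired random cluster measure gives to a set of open edges a weight proportional to $\p^{\#\text{open}}(1-\p)^{\#\text{closed}}\q^{\#\text{clusters}}$. Let $\pi_n$ be the probability, given $T$, that the root is connected to generation $n$. The case $\q=1$ is percolation. For $\q=2$, $\pi_n$ is the root magnetization of the Ising model with plus boundary condition.

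\subsection{The associated recursion}

By \cite[Prop.~2.1]{AVB}, we have $\pi_n=\Psi(B_n)$, where $B_n$ solves \eqref{def:rec} with
\[
\Psi(x)=\frac{e^x-1}{e^x+\q-1}\,,\qquad R=\frac{\p}{\p+\q(1-\p)}\,,\qquad f(x)=\Psi^{-1}\big(R\,\Psi(x)\big)\,.
\]
That result is stated for trees without leaves. It extends to our setting, since a branch that dies before generation $n$ factors out of the measure and contributes $0$ to \eqref{def:rec}. We have $\lambda=1$ exactly at $\p_c=\q/(\q+m-1)$, and $\Phi=\q\Psi$ for every $R$.

Let us check the assumptions. The function $1/f'(x)$ is, up to an additive constant, a positive multiple of $(1+(\q-1)R)e^x+(\q-1)(\q-1+R)e^{-x}$. This is non-decreasing on $\RR_+$ because $(\q-1)^2\leq1$, so $g$ is concave. Put $s=1$ and $\kappa_0=\frac{2-\q}{2\q}$ if $\q<2$, and put $s=2$ and $\kappa_0=\frac1{12}$ if $\q=2$. Then
\[
g_R(x)=x-\kappa_0(1-R^s)x^{s+1}+O(x^{s+2})
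\]
uniformly in $R\in I$. Hence $g_R(x)^{-s}-x^{-s}$ extends to a positive continuous function on $[0,\infty]\times I$, which gives \eqref{hyp:g}. Also, the limit $\kappa$ exists and equals $\kappa_0(1-m^{-s})$. Finally, \eqref{hyp:Lip} holds because $\Psi^{-1}(y)/y$ is smooth and positive on $[0,R_+]$.

\subsection{Critical and near-critical behavior}

Since $\Psi(x)\sim x/\q$ at $0$, and since $\q\,\bE[\pi_n]=\bE[\Phi(B_n)]\sim b_n$ by \eqref{eq:equiv} below, the results of the previous section read as follows.

\begin{theorem}\label{thm:RCM}
Almost surely, $\q\,\pi_n/\hat b_n\to W$ along every admissible sequence. If $\bE[Z\log^+Z]<\infty$, then also $\pi_n/\bE[\pi_n]\to W$. Along admissible sequences such that $\p\to\p_c$, we have in addition:
\begin{itemize}
\item If $\bE[Z^{s+1}]=\infty$, then $\bE[\pi_n]\sim v_n$, where $v_0=1/\q$ and $v_{j+1}=\bE[\Psi(\q RZv_j)]$.
\item In cases (a), (b) and (c), $\q\,\bE[\pi_n]$ is equivalent to the right-hand side of \eqref{eq:RV}.
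\end{itemize}
In particular, suppose that $\bP(Z>x)\sim ax^{-\alpha}$ with $1<\alpha<s+1$, and set
\[
\nu=\alpha-1\,,\qquad K_\q=a\,m^{-\alpha}\,\q^{\nu}\int_0^\infty\big(1-\q\Psi'(t)\big)\,t^{-\alpha}\,\dd t\,.
\]
Then, almost surely,
\[
\lim_{n\to\infty}n^{1/\nu}\,\pi_n(\p_c)=(\nu K_\q)^{-1/\nu}\,W\,,\qquad
\lim_{\p\downarrow\p_c}(\lambda-1)^{-1/\nu}\,\pi_\infty(\p)=K_\q^{-1/\nu}\,W\,.
\]
\end{theorem}

For the Ising model, the iteration is $v_{j+1}=\bE[\tanh(RZv_j)]$, and the constant is
\[
K_2=a\,m^{-\alpha}\int_0^\infty\tanh^2(t)\,t^{-\alpha}\,\dd t\,,\qquad 1<\alpha<3\,.
\]
In this heavy-tailed regime, the order of magnitude was known from \cite{DGH,AVB}. For percolation, $\nu K_1=am^{-\alpha}\Gamma(2-\alpha)$, and the first limit is a theorem of Archer and Vogel \cite{AV}. They treat $\p=\p_c$ for finite variance or stable tails, extending Michelen \cite{Mic} and using the annealed asymptotics of Slack \cite{Slack}.

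In case (a), the theorem gives the almost sure behavior of $\pi_\infty(\p)$ as $\p\downarrow\p_c$. For percolation, this was proved in \cite{MPR} under a moment of order larger than $3$. It is stated under a moment of order $s+1$ in \cite[\S2.3.2]{AVB}, as a consequence of a theorem whose almost sure part concerns constant~$R$. Theorem~\ref{thm:as} supplies the almost sure statement needed there.

\section{Some useful preliminaries}\label{sec:prelim}

Throughout, $\sigma:=s\wedge1$. Constants $c,C$, and those implicit in $\asymp$, do not depend on $R$ or on the generation indices. Derivatives are right derivatives. A quantity tends to $0$ along all admissible sequences $(j,R)$ with $j$ finite if and only if it is uniformly small for $j\geq j_0$ and $\lambda\leq1+\delta$, when $j_0$ is large and $\delta$ is small. We use both formulations.

\subsection{The linearizing function}

By \eqref{hyp:g}, the function $\varkappa(x):=g(x)^{-s}-x^{-s}$ takes values in $[\kappa_2,\kappa_1]$. The functions $R^{-j}f^{\circ j}$ are concave and decrease with $j$, and a telescoping sum gives, for $x\in(0,\infty]$,
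\begin{equation}\label{eq:series}
\Phi(x)^{-s}=x^{-s}+\sum_{j\geq0}R^{js}\,\varkappa\big(f^{\circ j}(x)\big)\,.
\end{equation}
Thus $\Phi$ is concave, is continuous in $R$, and satisfies \eqref{hyp:g} with other constants. Moreover
\begin{equation}\label{eq:Schroder}
\Phi\circ f=R\,\Phi\,,\qquad f^{\circ j}\geq R^j\,\Phi\,.
\end{equation}

\begin{lemma}\label{lem:chi}
Let $\chi\in\{g,\Phi\}$ and $\bar\chi(x):=x-\chi(x)$. For $x,y>0$,
\begin{gather}
\chi(x)\asymp x\wedge1\,,\qquad\bar\chi(x)\asymp x^q\wedge x\,,\qquad0\leq\bar\chi'(x)\leq C(x^s\wedge1)\,,\label{eq:chi1}\\
\chi(x)-x\chi'(x)\asymp x^q\wedge1\,,\label{eq:chi2}\\
|\chi(x)-\chi(y)|\leq\chi(y)\,|x-y|/y\,.\label{eq:chi3}
\end{gather}
\end{lemma}

\begin{proof}
The first two estimates follow from \eqref{hyp:g}. By convexity $\bar\chi'(x)\leq\bar\chi(2x)/x$, and $\bar\chi'\leq1$, which gives the third. Inequality \eqref{eq:chi3} holds because $\chi(x)$ is non-decreasing and $\chi(x)/x$ is non-increasing.

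The function $J(x):=\chi(x)-x\chi'(x)=x\bar\chi'(x)-\bar\chi(x)$ is non-decreasing and is at most $C(x^q\wedge1)$. For $x\leq1$ and a small fixed $\theta>0$, we have
\[
\frac{J(x)}{\theta x}\geq\int_{\theta x}^x\frac{J(t)}{t^2}\,\dd t=\frac{\bar\chi(x)}{x}-\frac{\bar\chi(\theta x)}{\theta x}\geq(c-C\theta^s)\,x^s\geq\frac c2\,x^s\,.
\]
This and the monotonicity of $J$ give the lower bound in \eqref{eq:chi2}.
\end{proof}

We write $F(x):=x-\Phi(x)$ and $D(x,y):=\Phi(x)+\Phi(y)-\Phi(x+y)$. Since $D(x,y)$ is at most $F(x+y)-F(x\vee y)$, we get from \eqref{eq:chi1}
\begin{equation}\label{eq:D}
0\leq D(x,y)\leq C\,(x\wedge y)\,\big(1\wedge(x\vee y)\big)^s\,.
\end{equation}

\subsection{Moment inequalities for sums of independent random variables}

\begin{lemma}\label{lem:sums}
Let $r>1$ and $\eta>0$. Let $S_d$ be a sum of $d$ independent copies of a variable $X\geq0$ in $L^r$, with mean $x$. There is a constant $C_\eta$, depending only on $r$ and $\eta$, such that
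\begin{align}
\bE[S_d^r]&\leq(1+\eta)\,d\,\bE[X^r]+C_\eta(dx)^r\,,\label{eq:sum1}\\
\bE\big[|S_d-dx|^r\big]&\leq\eta\,(dx)^r+C_\eta\,d\,\bE[X^r]\,.\label{eq:sum2}
\end{align}
\end{lemma}

\begin{proof}
With $X$ independent of $S_{d-1}$, symmetry gives
\[
\bE[S_d^r]=d\,\bE\big[X(X+S_{d-1})^{r-1}\big]\leq(1+\eta)\,d\,\bE[X^r]+C_\eta\,dx\,\bE[S_d^r]^{1-1/r}\,.
\]
By Young's inequality, the last term is at most $\eta\,\bE[S_d^r]+C'_\eta(dx)^r$. This gives \eqref{eq:sum1} after changing~$\eta$.

By the von Bahr--Esseen and Rosenthal inequalities \cite[Ch.~2]{Pet}, the left-hand side of \eqref{eq:sum2} is at most $Cd\,\bE[X^r]$ if $r\leq2$, and at most $Cd\,\bE[X^r]+C(d\,\bE[X^2])^{r/2}$ if $r>2$. In the second case, H\"older's inequality gives
\[
(d\,\bE[X^2])^{r/2}\leq\big((dx)^r\big)^{\frac{r-2}{2(r-1)}}\big(d\,\bE[X^r]\big)^{\frac{r}{2(r-1)}}\,.
\]
The two exponents add up to one, so Young's inequality applies again.
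\end{proof}

\subsection{A priori estimates on the moments}

For finite $j$, set
\[
X_j:=f(B_j)\,,\qquad x_j:=\bE[X_j]\,,\qquad y_j:=\bE[\Phi(B_j)]\,.
\]
We have $X_j\leq A:=\kappa_2^{-1/s}$ and $b_{j+1}=mx_j$. Since $\Phi(X_j)=R\Phi(B_j)$, we also have $x_j\asymp y_j$. When $j$ is understood, $S_d$ denotes a sum of $d$ independent copies of $X_j$, independent of $Z$, so that $B_{j+1}$ has the law of $S_Z$. With $X$ a further independent copy of $X_j$, telescoping gives
\begin{equation}\label{eq:tele}
\bE[\Phi(S_d)]=dRy_j-\sum_{i=1}^{d-1}\bE[D(S_i,X)]\,.
\end{equation}
Let $\omega(y):=\bE[Z(Zy\wedge1)^\sigma]$, which decreases to $0$ as $y\downarrow0$.

\begin{lemma}\label{lem:means}
\begin{enumerate}[label=(\roman*)]
\item For $j\geq1$, we have $b_j\leq(\kappa_2\sum_{i=1}^j\lambda^{-is})^{-1/s}$. In particular $b_j$, $x_j$ and $y_j$ tend to $0$ along admissible sequences.
\item We have $y_{j+1}=\lambda y_j(1-h_j)$, with $0\leq h_j\leq\min(1-c,\,C\omega(y_j))$.
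\item For each $\gep>0$ there are $\delta\in(0,\gep]$ and $C_\gep$ such that, if $\lambda\leq1+\delta$, then
\[
x_{j-l}\leq C_\gep\,(e^{\gep}/\lambda)^l\,x_j\qquad\text{for all }0\leq l\leq j\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the argument of \cite[\S4.1.1]{AVB}. Jensen's inequality gives $b_{j+1}\leq\lambda g(b_j)$, so that $b_{j+1}^{-s}\geq\lambda^{-s}(b_j^{-s}+\kappa_2)$, and we iterate.

(ii) For $y\leq A$, inequality \eqref{eq:D} gives $D(x,y)\leq Cy(x\wedge1)^\sigma$. Indeed this is clear if $y\leq x$, and if $x<y$ we use $xy^\sigma\leq x^\sigma y$. By independence and Jensen's inequality, the sum in \eqref{eq:tele} is then at most $Cdy_j(dy_j\wedge1)^\sigma$. Averaging over $d=Z$ gives $0\leq h_j\leq C\omega(y_j)$. Keeping only one child gives $y_{j+1}\geq\bP(Z\geq1)Ry_j$.

(iii) By (i) and (ii), there are $j_0$ and $\delta$ such that $1-h_i\geq e^{-\gep}$ for $i\geq j_0$ and $\lambda\leq1+\delta$. The remaining $j_0$ factors are at least $c$, and $x_i\asymp y_i$.
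\end{proof}

By (ii), $b_j\geq y_j\geq c^{j+1}$, and $b_j\asymp y_j$ for $j\geq1$. Also by (ii), $\inf_jy_j$ is bounded below when $\lambda-1$ is bounded below by a positive number, since $y_{j+1}\geq y_j$ as soon as $y_j$ is small enough. In particular $b_\infty>0$ if $\lambda>1$.

For $r>1$, define
\[
N_r(y):=\bE\big[(yZ)^r\wedge1\big]\,.
\]
This function is non-decreasing and satisfies $N_r(ty)\leq t^rN_r(y)$ for $t\geq1$. By dominated convergence, $N_r(y)=o(y)$ as $y\downarrow0$.

\begin{lemma}\label{lem:moments}
For each $r>1$ there are $\delta,C>0$ such that $\bE[X_j^r]\leq CN_r(x_j)$ for all $j\geq0$, provided that $\lambda\leq1+\delta$.
\end{lemma}

\begin{proof}
Choose $\eta,\gep>0$ with $(1+\eta)m^{1-r}e^{r\gep}<1$. The variable $X_{j+1}$ has the law of $f(S_Z)$, which is at most $RS_Z\wedge A$. We use \eqref{eq:sum1} if $Zx_j\leq1$, and the bound $A$ otherwise. This gives
\[
\bE[X_{j+1}^r]\leq(1+\eta)mR^r\,\bE[X_j^r]+CN_r(x_j)\,.
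\]
Also $\bE[X_0^r]\leq CN_r(x_0)$, because $x_0\geq c$. Iterating and using Lemma~\ref{lem:means}(iii), where $e^\gep/\lambda\geq1$, we obtain
\[
\bE[X_j^r]\leq C\sum_{l=0}^j\big((1+\eta)mR^r\big)^lN_r(x_{j-l})\leq C\,N_r(x_j)\sum_{l\geq0}\big((1+\eta)m^{1-r}e^{r\gep}\big)^l\,.\qedhere
\]
\end{proof}

In particular, along admissible sequences, $x_j-Ry_j=\bE[F(X_j)]\leq CN_q(x_j)=o(x_j)$. Together with Lemma~\ref{lem:means}(ii), this gives
\begin{equation}\label{eq:equiv}
x_j\sim Ry_j\,,\qquad b_j\sim y_j\,,\qquad b_{j+1}\sim\lambda b_j\,.
\end{equation}

\begin{remark}\label{rem:infinite}
Fix $R>1/m$ and let $n\to\infty$. Then $B_n\downarrow B_\infty$ pointwise, and in $L^r$ if $\bE[Z^r]<\infty$, since $B_n\leq AZ_1$. Moreover $b_n\downarrow b_\infty>0$ and $u_n\to u_\infty$, and $k(n,R)=k(\infty,R)$ for large $n$. So a term $(\infty,R)$ of an admissible sequence can always be replaced by $(n,R)$ with $n$ finite and large enough. The choice of $n$ may depend on the tree, since the null set in Theorem~\ref{thm:as} is common to all sequences. From now on, $n$ is finite.
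\end{remark}

\section{A uniform law of large numbers}\label{sec:LLN}

Fix $\gep:=\sigma\log m/200$, and let $\delta$ be given by Lemma~\ref{lem:means}(iii); in particular $1+\delta\leq e^\gep$. In this section $k$ is a free index, and we set
\[
\Theta_k:=\big\{(j,R)\in\NN\times I:\ mR\leq1+\delta\,,\ c_k\,x_j(R)\leq1\big\}\,.
\]

\begin{proposition}\label{prop:LLN}
Almost surely,
\[
\lim_{k\to\infty}\ \sup_{(j,R)\in\Theta_k}\Big|\sum_{|w|=k}X_j^w-Z_k\,x_j\Big|=0\,.
\]
\end{proposition}

We will reveal the generations $k+l$ one at a time. The effect of generation $k+l$ is exponentially small in $l$, and it depends on $(j,R)$ essentially through a finite number of values, bounded independently of $k$. The second fact comes from a rounding argument, which we give first.

\subsection{Rounding the boundary values}

Consider a fixed forest of height $l$, with inputs $\xi_v\geq0$ at the vertices of its generation $l$. Put $X(v)=\xi_v$ at these vertices, and $X(u)=f(\sum_{v\leftarrow u}X(v))$ at the others, where the sum is over the children of $u$. Let $G^R_l(\xi)$ be the sum of $X$ over the roots. This function vanishes at $0$, and it is non-decreasing and $R^l$-Lipschitz in each input. By \eqref{hyp:Lip} and the inequality $f(tx)\leq tf(x)$ for $t\geq1$, an induction gives
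\begin{equation}\label{eq:GLip}
G^R_l(\xi)\leq e^{Cl|R-R'|}\,G^{R'}_l(\xi)\,.
\end{equation}

\begin{lemma}\label{lem:round}
Let $t\in(0,1]$ and let $\xi$ be deterministic. Let $\hat\xi_v\geq0$ be independent, with $\bE[\hat\xi_v]=\xi_v$ and $\Var(\hat\xi_v)\leq t\xi_v$. Then, with $C$ independent of the forest,
\[
\big|\bE[G_l^R(\hat\xi)]-G_l^R(\xi)\big|\leq C\,t^{\sigma/4}\,R^l\sum_v\xi_v\,.
\]
\end{lemma}

\begin{proof}
Let $S\geq0$ satisfy $\bE[S]\leq\Lambda$ and $\Var(S)\leq\tau\Lambda$, with $\tau\leq1$. We first claim that
\begin{equation}\label{eq:Jensengap}
\big|g(\bE[S])-\bE[g(S)]\big|\leq C\tau^{\sigma/4}\Lambda\,.
\end{equation}
If $\Lambda\geq\sqrt\tau$, the left-hand side is at most $\sqrt{\tau\Lambda}\leq\tau^{1/4}\Lambda$, because $g$ is $1$-Lipschitz. If $\Lambda<\sqrt\tau$, then by concavity, \eqref{eq:chi1} and H\"older's inequality it is at most
\[
\bE[S-g(S)]\leq C\,\bE[S^{1+\sigma}]\leq C\,\bE[S]^{1-\sigma}\bE[S^2]^\sigma\leq C\Lambda(\tau+\Lambda)^\sigma\leq C\tau^{\sigma/2}\Lambda\,.
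\]

Let $\hat X$ be the values obtained from $\hat\xi$. For $u$ in generation $l-i$, let $\Lambda(u)$ be $R^i$ times the sum of the $\xi_v$ over the descendants $v$ of $u$. Since $f$ is $R$-Lipschitz, an induction gives $\bE[\hat X(u)]\leq\Lambda(u)$ and $\Var(\hat X(u))\leq tR^i\Lambda(u)$. For $i\geq1$, apply \eqref{eq:Jensengap} to $S=\sum_{v\leftarrow u}\hat X(v)$, with $\Lambda=\Lambda(u)/R$ and $\tau=tR^{i-1}$:
\[
\big|X(u)-\bE[\hat X(u)]\big|\leq R\sum_{v\leftarrow u}\big|X(v)-\bE[\hat X(v)]\big|+C(tR^{i-1})^{\sigma/4}\Lambda(u)\,.
\]
As $\Lambda(u)=R\sum_{v\leftarrow u}\Lambda(v)$, iteration bounds the left-hand side by $Ct^{\sigma/4}\Lambda(u)\sum_{i\geq0}R_+^{i\sigma/4}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:LLN}}

Fix $K\geq1$ and $\eta\in(0,1)$, and put $\eta_l:=\eta e^{-\gep l}$. Constants $C_*$ may depend on $K$ and $\eta$, but not on $k$ or $l$. Let $\cA_i:=\{Z_i\leq Kc_i\}$ and $\cA:=\bigcap_i\cA_i$. Take $k$ so large that $c_{k+l}\leq(me^\gep)^lc_k$ for all $l\geq0$.

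Let $\theta=(j,R)\in\Theta_k$ and $0\leq l\leq j$. By Lemma~\ref{lem:means}(iii),
\begin{equation}\label{eq:xbound}
x_{j-l}\leq C(e^\gep/\lambda)^l/c_k\,.
\end{equation}
Hence, on $\cA_{k+l}$,
\begin{equation}\label{eq:sizes}
R^lZ_{k+l}\,x_{j-l}\leq CKe^{2\gep l}\,,\qquad R^lZ_{k+l}\leq Ke^{2\gep l}c_k\,.
\end{equation}
Define
\[
M_l^\theta:=\bE\Big[\sum_{|w|=k}X_j^w\ \Big|\ \cF_{k+l}\Big]\,.
\]
We use the following version of this conditional expectation. It is the mean of $G_l^R(\xi)$ on the forest formed by generations $k$ to $k+l$, when the inputs $\xi_v$ are independent copies of $X_{j-l}$. Note that $M_0^\theta=Z_kx_j$ and $M_j^\theta=\sum_{|w|=k}X_j^w$.

\medskip\noindent
\emph{Step 1. Discretization.} We claim that $\{\theta\in\Theta_k:j\geq l\}$ has a deterministic partition into at most $\exp(C_*m^{l/10})$ classes such that, on $\cA$,
\begin{equation}\label{eq:net}
|M_l^\theta-M_l^{\theta'}|\leq\eta_l\qquad\text{whenever $\theta$ and $\theta'$ are in the same class.}
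\end{equation}

Let $t\in(0,1]$. Round each input at random to one of the two neighboring multiples of $t$, in such a way that the result $\hat\xi_v$ has conditional mean $\xi_v$. Its conditional variance is then at most $t\xi_v$. The law of $\hat\xi_v$ is described by
\[
p_i(\theta):=\bP(\hat\xi_v=it)\,,\qquad1\leq i\leq J:=\lceil A/t\rceil\,.
\]
By Markov's inequality and \eqref{eq:xbound}, $p_i(\theta)\leq C^{l+1}/(tc_k)$. We classify $\theta$ according to the position of $R$ in a grid of mesh $t/(l+1)$, and the position of each $p_i(\theta)$ in a grid of mesh $t^2/c_k$. The logarithm of the number of classes is at most $Ct^{-1}(l+1+\log(1/t))$.

Let $\theta$ and $\theta'$ be in the same class. Their rounded inputs can be coupled so that they differ with probability at most $Jt^2/c_k$. Then $\bE|\hat\xi_v-\hat\xi'_v|\leq Ct/c_k$. We go from $M_l^\theta$ to $M_l^{\theta'}$ in four moves:
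\begin{itemize}
\item round the inputs, using Lemma~\ref{lem:round} conditionally on $\xi$;
\item replace $\hat\xi$ by $\hat\xi'$, using the Lipschitz property of $G_l^R$;
\item replace $R$ by $R'$, using \eqref{eq:GLip};
\item undo the rounding, using Lemma~\ref{lem:round} again.
\end{itemize}
By \eqref{eq:sizes}, the total error on $\cA$ is at most $CKe^{2\gep l}t^{\sigma/4}$. It equals $\eta_l$ for $t=(\eta e^{-3\gep l}/CK)^{4/\sigma}$. Then $t^{-1}=C_*m^{0.06\,l}$, and the claim follows.

On $\{\theta\in\Theta_k:j\geq l+1\}$, intersect the partitions obtained for $l$ and $l+1$, and choose one point in each class. We get a set $\Theta_{k,l}$ with at most $\exp(C_*m^{l/10})$ elements.

\medskip\noindent
\emph{Step 2. Concentration of one increment.} Let $\theta\in\Theta_{k,l}$ and $\Delta_l^\theta:=M_{l+1}^\theta-M_l^\theta$. Given $\cF_{k+l}$, reveal one by one the offspring numbers $d_v$ of the vertices of generation $k+l$. This writes $\Delta_l^\theta$ as a sum of $Z_{k+l}$ martingale increments.

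The sum $\sum_{|w|=k}X_j^w$ equals $G_l^R(\xi)$ with $\xi_v=X_{j-l}^v$. Setting $\xi_v$ to $0$ lowers it by an amount in $[0,R^l\xi_v]$, and the resulting variable does not depend on the subtree of $v$. Therefore the increment at $v$ is the conditionally centered version of a variable $U_v$ such that
\[
0\leq U_v\leq R^l\,\bE[\xi_v\mid d_v]\leq R^l\,(d_v\,x_{j-l-1}\wedge A)\,.
\]
So the increments are bounded in modulus by $AR^l\leq a:=Am^{-l/4}$. Put $V_k:=c_kN_2(1/c_k)$. On $\cA_{k+l}$, by \eqref{eq:xbound}, the sum of their conditional variances is at most
\[
CR^{2l}Z_{k+l}\,N_2(x_{j-l-1})\leq CK\,m^{-l}e^{3\gep l}\,V_k\leq V:=C_*\,m^{-3l/4}\,V_k\,.
\]
Since $c_k$ grows geometrically,
\begin{equation}\label{eq:summable}
\sum_kV_k=\bE\Big[\sum_k\frac{Z^2}{c_k}\wedge c_k\Big]\leq C\,\bE[Z]<\infty\,.
\end{equation}

Freedman's inequality \cite[Thm.~1.6]{Free} implies that a martingale started at $0$, with increments bounded by $a$ and total conditional variance at most $V$, ends outside $(-u,u)$ with probability at most $2(eV/(ua))^{u/a}$. We take $u=\eta_l$. Then $eV/(ua)\leq C_*V_k$, which is less than $1/e$ for large $k$. Also $u/a\geq1+m^{l/8}$ for $l\geq l_0$, where $l_0$ depends on $\eta$ but not on $k$. For $l<l_0$ we use Chebyshev's inequality instead. In both cases, for large $k$,
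\[
\bP\big(|\Delta_l^\theta|>\eta_l\,,\ \cA\big)\leq C_*\,V_k\exp(-m^{l/8})\,.
\]

\medskip\noindent
\emph{Step 3. Conclusion.} Summing over $\theta\in\Theta_{k,l}$ and $l\geq0$ gives a total probability of at most $C_*V_k$. By \eqref{eq:summable} and the Borel--Cantelli lemma, a.s.\ on $\cA$ and for large $k$, we have $|\Delta_l^\theta|\leq\eta_l$ for all $l$ and all $\theta\in\Theta_{k,l}$. By \eqref{eq:net}, we then have $|\Delta_l^\theta|\leq3\eta_l$ for all $\theta=(j,R)\in\Theta_k$ and all $l<j$. Hence
\[
\sup_{\theta\in\Theta_k}|M_j^\theta-M_0^\theta|\leq\frac{3\eta}{1-e^{-\gep}}\,.
\]
It remains to let $\eta\downarrow0$ and $K\uparrow\infty$, using that $\sup_iZ_i/c_i<\infty$ a.s.\qed

\section{Convergence of the normalized conductance}\label{sec:conv}

We now prove Theorem~\ref{thm:as}. For $1\leq i\leq n$, put $\Sigma_i:=\sum_{|w|=i}X_{n-i}^w$, so that $\Sigma_1=B_n$. Since $f$ is subadditive and $f(x)\leq Rx$, we have $f(\Sigma_{i+1})\leq\Sigma_i\leq R\Sigma_{i+1}$. With \eqref{eq:Schroder} and \eqref{eq:chi1}, this gives the deterministic bounds
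\begin{equation}\label{eq:sandwich}
R^{i-1}\Sigma_i\,(1-C\Sigma_i^s)\leq R^{i-1}\Phi(\Sigma_i)\leq B_n\leq R^{i-1}\Sigma_i\,.
\end{equation}

\subsection{Almost sure convergence}

We work on the event where \eqref{eq:SH} and Proposition~\ref{prop:LLN} hold. Take an admissible sequence, and let $k=k(n,R)$. For fixed $i$ we have $b_{n-i}\to0$, so $k\to\infty$. For fixed $j$ we have $c_{n-j}b_j\to\infty$, so $n-k\to\infty$. Thus $(n-k,R)$ is admissible. Since $c_{k-1}b_{n-k+1}<1$, relations \eqref{eq:SH} and \eqref{eq:equiv} give, eventually,
\begin{equation}\label{eq:scale}
1\leq c_k\,b_{n-k}\leq C\,.
\end{equation}
Fix an integer $r$ and put $i=k-r$. By \eqref{eq:SH} and \eqref{eq:equiv} again,
\[
c_i\,x_{n-i}=m^{-1}c_{k-r}\,b_{n-k+r+1}\sim R^{r+1}c_k\,b_{n-k}\,.
\]
The right-hand side lies in $[R_-^{r+1},CR_+^{r+1}]$. So if $r$ is large enough, then eventually $(n-i,R)\in\Theta_i$, and Proposition~\ref{prop:LLN} gives
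\[
\Sigma_i=Z_i\,x_{n-i}+o(1)=R^{r+1}c_k\,b_{n-k}\,\big(W+o(1)\big)\,.
\]
Hence $R^{i-1}\Sigma_i/\hat b_n\to W$ and $\limsup\Sigma_i\leq CR_+^rW$. By \eqref{eq:sandwich},
\[
W\big(1-C(R_+^rW)^s\big)\leq\liminf\frac{B_n}{\hat b_n}\leq\limsup\frac{B_n}{\hat b_n}\leq W\,.
\]
Letting $r\to\infty$ proves the first assertion of the theorem.

\begin{remark}
The same computation shows that $R^kc_kb_{n-k}$ changes by a factor $1+o(1)$ if $k$ is shifted by a bounded amount. By Theorem~\ref{thm:mean}, when $\lambda\to1$ one may therefore replace $b$ by $u$ everywhere in \eqref{def:bhat}. The normalization is then explicit even if $\bE[Z\log^+Z]=\infty$.
\end{remark}

\subsection{Comparison with the expectation}

Assume first that $\bE[Z\log^+Z]<\infty$, so that $c_i=m^i$. By \eqref{eq:equiv} and Lemma~\ref{lem:means}(ii),
\[
\frac{\hat b_n}{b_n}\sim\frac{\lambda^ky_{n-k}}{y_n}=\prod_{i=1}^k(1-h_{n-i})^{-1}\,.
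\]
For $i\leq k$ we have $y_{n-i}\leq b_{n-i}\leq Cm^{-i}$, so $h_{n-i}\leq C\omega(Cm^{-i})$. These bounds are summable, since
\[
\sum_{i\geq0}\omega(Cm^{-i})\leq C'\,\bE[Z\log(e+Z)]<\infty\,.
\]
Moreover $h_{n-i}\leq1-c$, and $h_{n-i}\to0$ for each fixed $i$. By dominated convergence the product tends to $1$, so $\hat b_n\sim b_n$.

Assume next that $\bE[Z\log^+Z]=\infty$. For fixed $i$, \eqref{eq:equiv} gives
\[
\bE[B_n\mid\cF_i]\leq R^iZ_i\,b_{n-i}=(1+o(1))\,b_n\,Z_i/m^i\,.
\]
Therefore $\limsup\bE[1\wedge(B_n/b_n)]\leq\bE[1\wedge(Z_i/m^i)]$, which tends to $0$ as $i\to\infty$. So $B_n/b_n\to0$ in probability. As $B_n/\hat b_n\to W$ and $\bP(W>0)>0$, this forces $\hat b_n/b_n\to0$.

\subsection{Convergence in $L^r$}

Assume that $\bE[Z\log^+Z]<\infty$. Convergence in $L^1$ follows from Scheff\'e's lemma. Let $r>1$ with $\bE[Z^r]<\infty$, and put $W_k:=Z_k/m^k$. Then $W_k\to W$ in $L^r$, see \cite{BD}, so the family $(W_k^r)$ is uniformly integrable.

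By \eqref{eq:sandwich} and \eqref{eq:scale}, we have $Y:=B_n/b_n\leq C\Sigma_k$ and $x_{n-k}\leq Cm^{-k}$. As $X_{n-k}\leq A$, inequality \eqref{eq:sum1} gives $\bE[Y^{r'}\mid\cF_k]\leq C(W_k+W_k^{r'})$ for $r'\in\{r,r+1\}$. Hence, for $K,K'\geq1$,
\[
\bE[Y^r;\,Y>K']\leq C\,\bE[W_k^r;\,W_k>K]+CK^{r+1}/K'\,.
\]
So $(B_n/b_n)^r$ is uniformly integrable, and the proof of Theorem~\ref{thm:as} is complete.\qed

\section{Precise asymptotics of the expectation}\label{sec:mean}

In this section we write $N:=N_q$ and $\varrho(y):=N(y)/y$. We put $z_j:=b_j$ if $\bE[Z^q]<\infty$, and $z_j:=y_j$ otherwise. Recall that $z_j\asymp b_j$ for $j\geq1$, and that $z_j\sim b_j$ along admissible sequences. It is thus enough to prove Theorem~\ref{thm:mean} with $z_n$ in place of $b_n$.

\subsection{The one-step estimate}

\begin{proposition}\label{prop:step}
Along admissible sequences, $z_{j+1}=H(z_j)+o(N(z_j))$.
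\end{proposition}

The size of the error matters. The loss $\lambda y-H(y)$ can be much larger than $N(y)$, for instance when $\bP(Z>x)$ is regularly varying with index $-1$. We will see that $\varrho(y)$ is the order of the contraction of $H$ on the logarithmic scale, so an error $o(N)$ is what the iteration can absorb.

\begin{proof}
\emph{Case of a finite moment of order $q$.} With $\bar g(x)=x-g(x)$, and since $\bE[W]=1$,
\[
H(b_j)-b_{j+1}=\lambda\,\bE\big[\bar g(B_j)-\bar g(b_jW)\big]\,.
\]
By \eqref{eq:chi1}, $|\bar g(x)-\bar g(y)|\leq C|x-y|(x+y)^s$. H\"older's inequality and the $L^q$ convergence of Theorem~\ref{thm:as} show that the right-hand side is $o(b_j^q)$. Finally, $N(b_j)\geq c\,b_j^q$.

\medskip\noindent
\emph{Case of an infinite moment of order $q$.} Write $X=X_j$, $x=x_j$, $z=y_j$ and $N=N(z)$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:known}
\bE[X^q]\leq CN\,,\qquad0\leq x-Rz=\bE[F(X)]\leq CN\,,\qquad\bE[X^2]=o(z)\,.
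\end{equation}
Moreover $N=o(z)$, and $z^q=o(N)$ because $N/z^q=\bE[Z^q\wedge z^{-q}]\to\infty$. We must show that $\bE[\Delta_Z]=o(N)$, where
\[
\Delta_d:=\bE[\Phi(S_d)]-\Phi(dRz)\,.
\]

First, let $d$ be fixed. By \eqref{eq:tele}, $\Delta_d=F(dRz)-\sum_{i<d}\bE[D(S_i,X)]$. By \eqref{eq:D} and independence, this gives $|\Delta_d|\leq C_d\,(z^q+z\,\bE[X^s])$. If $s\leq1$, then $z\,\bE[X^s]\leq Cz^q$. If $s>1$, H\"older's inequality gives $z\,\bE[X^s]\leq C(z^q)^{1/s}N^{1-1/s}$. In both cases,
\begin{equation}\label{eq:fixedd}
\Delta_d=o(N)\qquad\text{for each fixed }d\,.
\end{equation}

Next, we claim that for each $\eta>0$, eventually along the sequence,
\begin{equation}\label{eq:alld}
|\Delta_d|\leq\eta\,\big((dz)^q\wedge1\big)+C_\eta\,dN\qquad\text{for all }d\geq0\,.
\end{equation}
If $dz\geq1$, then \eqref{eq:chi3} and \eqref{eq:known} give
\[
|\Delta_d|\leq C\,\frac{\bE|S_d-dRz|}{dz}\leq C\Big(\sqrt{\bE[X^2]/z}+N/z\Big)=o(1)\,,
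\]
uniformly in $d$. If $dz<1$, we write
\[
\Delta_d=d\,\bE[F(X)]-\bE\big[F(S_d)-F(dRz)\big]\,.
\]
The first term is at most $CdN$. For the second, \eqref{eq:chi1} and Young's inequality give
\[
|F(S_d)-F(dRz)|\leq\tfrac\eta2\,(dz)^q+C_\eta\,|S_d-dRz|^q\,.
\]
For any $\eta'>0$, by \eqref{eq:sum2} and \eqref{eq:known},
\[
\bE\big[|S_d-dRz|^q\big]\leq\eta'(dz)^q+C_{\eta'}\,dN+C(dN)^q\,.
\]
Here $(dN)^q\leq CdN$, because $dN\leq N/z\leq m$. Taking $\eta'$ small proves \eqref{eq:alld}.

We use \eqref{eq:fixedd} for $d\leq d_0$ and \eqref{eq:alld} for $d>d_0$, and get
\[
\limsup\frac{\bE|\Delta_Z|}{N}\leq\eta+C_\eta\,\bE[Z;\,Z>d_0]\,.
\]
Letting $d_0\to\infty$ and then $\eta\downarrow0$ concludes the proof.
\end{proof}

\subsection{Stability of the iteration: proof of Theorem~\ref{thm:mean}}

The function $H$ is concave and non-decreasing, with $H'(0)=\lambda$ and $H(y)\asymp y\wedge1$. For $j\geq1$, both $u_j$ and $z_j$ lie in $[c^{j+1},y_*]$, for some constant $y_*\geq1$. On $(0,y_*]$, estimate \eqref{eq:chi2} gives $H(y)-yH'(y)\asymp N(y)$. In the finite moment case, both sides are indeed of order $y^q$. Hence the function
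\[
\ell(y):=\log\frac{\lambda y}{H(y)}
\]
satisfies, on $(0,y_*]$,
\begin{equation}\label{eq:ell}
y\,\ell'(y)\in[0,1]\,,\qquad y\,\ell'(y)\asymp\varrho(y)\,,\qquad\ell(y)\asymp\int_0^y\varrho(t)\,\frac{\dd t}{t}<\infty\,.
\end{equation}
Recall that $\varrho(y)\to0$ as $y\downarrow0$, and that $\varrho(y')\asymp\varrho(y)$ when $y'\asymp y$.

Put $d_j:=\log(z_j/u_j)$ and $\varrho_j:=\varrho(z_j)$. Proposition~\ref{prop:step} says that
\begin{equation}\label{eq:dj}
d_{j+1}=d_j-\big(\ell(z_j)-\ell(u_j)\big)+\eta_j\varrho_j\,,
\end{equation}
where $\eta_j\to0$ along admissible sequences. By \eqref{eq:ell}, the difference $\ell(z_j)-\ell(u_j)$ has the sign of $d_j$, and its modulus lies between $c\varrho_j(|d_j|\wedge1)$ and $|d_j|$. Therefore
\[
|d_{j+1}|\leq|d_j|-c\,\varrho_j\,(|d_j|\wedge1)+|\eta_j|\,\varrho_j\,.
\]
Given $\zeta\in(0,1)$, choose $j_0\geq1$ and $\delta$ such that $|\eta_j|\leq c\zeta/2$ and $|\eta_j|\varrho_j\leq\zeta$, for $j\geq j_0$ and $\lambda\leq1+\delta$. For such $j$, if $|d_j|\geq\zeta$ then $|d_{j+1}|\leq|d_j|-c\zeta\varrho_j/2$, and if $|d_j|<\zeta$ then $|d_{j+1}|\leq2\zeta$. It follows that, for $n\geq j_0$,
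\begin{equation}\label{eq:contract}
|d_n|\leq\max\Big(2\zeta\,,\ |d_{j_0}|-\frac{c\zeta}{2}\sum_{j=j_0}^{n-1}\varrho_j\Big)\,.
\end{equation}
As $|d_j|$ is bounded uniformly in $R$ for $1\leq j\leq j_0$, taking $\zeta=1/2$ proves (i). In particular $\varrho_j\asymp\varrho(u_j)$, and $u_j\to0$ along admissible sequences.

By \eqref{eq:contract}, part (ii) follows if we show that $\sum_{j<n}\varrho(u_j)\to\infty$ when $\lambda\to1$. Put $t_j:=\ell(u_j)+|\log\lambda|$. We have $|\log(u_{j+1}/u_j)|\leq t_j$ and $u_{j+1}\asymp u_j$, so \eqref{eq:ell} gives $|t_{j+1}-t_j|\leq C\varrho(u_j)\,t_j$. Choose $j_1$ such that, eventually along the sequence, $C\varrho(u_j)\leq1/2$ for all $j\geq j_1$. Then
\[
t_n\geq t_{j_1}\exp\Big(-2C\sum_{j=j_1}^{n-1}\varrho(u_j)\Big)\,.
\]
By \eqref{eq:ell}, $t_{j_1}$ is bounded below while $t_n\to0$. So the sum diverges, and (ii) is proved.

Finally, fix $\lambda<1$. Then $c\leq u_{j+1}/u_j\leq\lambda$, so
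\[
\sum_j\varrho(u_j)\leq C_\lambda\int_0^1\varrho(t)\,\frac{\dd t}{t}<\infty\,.
\]
By (i), \eqref{eq:ell} and \eqref{eq:dj}, we have $|d_{j+1}-d_j|\leq C\varrho(u_j)$ for large $j$. Hence $d_j$ converges, which is (iii).\qed

\subsection{Regularly varying tails: proof of Corollary~\ref{cor:RV}}

In all three cases $\bE[Z\log^+Z]<\infty$, so the almost sure convergence is Theorem~\ref{thm:as}(i). By Theorem~\ref{thm:mean}(ii), it remains to prove \eqref{eq:RV} for $u_n$. We use standard facts on regular variation from \cite[Ch.~1]{BGT}.

\medskip\noindent
\emph{Step 1. We have $\ell(y)\sim h(y)$ as $y\downarrow0$ and $R\to1/m$.} It suffices to show that $\lambda y-H(y)\sim yh(y)$. In case (a), $\lambda y-H(y)=\lambda\,\bE[\bar g(Wy)]$, and dominated convergence applies. In the other two cases, $\lambda y-H(y)=\bE[F(RZy)]$.

In case (b), the series \eqref{eq:series} gives $F(x)/x^q\to\kappa/(1-m^{-s})$ as $x\downarrow0$ and $R\to1/m$. Since $M(x)-M(x/2)\geq(1-2^{-q})x^q\,\bP(Z>x)$, we have $x^q\,\bP(Z>x)=o(M(x))$. Hence $\bE[Z^q;Z\leq x]\sim M(x)$, and by Karamata's theorem $\bE[Z;Z>x]=o(x^{-s}M(x))$. We split the expectation at $Z=\zeta/y$, use $F(x)\leq x$ on the upper part, and let $\zeta\downarrow0$ after $y\downarrow0$. This gives
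\[
\bE[F(RZy)]\sim\frac{\kappa}{1-m^{-s}}\,(y/m)^q\,M(1/y)=y\,h(y)\,.
\]

In case (c), we write $\bE[F(RZy)]=\int_0^\infty F'(t)\,\bP(Z>t/(Ry))\,\dd t$. For a large constant $x_0$, the range $t\leq x_0y$ contributes $O(y^q)$, which is negligible. On the remaining range we divide by $\bP(Z>m/y)$, and use Potter's bounds together with $F'(t)\leq C(t^s\wedge1)$. By concavity and continuity in $R$, we have $\Phi_R'\to\Phi_{1/m}'$ almost everywhere. Dominated convergence gives the result.

\medskip\noindent
\emph{Step 2. Solving the iteration.} By the smooth variation theorem, we may replace $h$ by an equivalent increasing $C^1$ function with $yh'(y)/h(y)\to\nu$. Put $\theta:=\log\lambda$ and $w_j:=1/h(u_j)$. Since $\log(u_{j+1}/u_j)=\theta-\ell(u_j)$, Step~1 gives, as $j\to\infty$ and $\theta\to0$,
\[
w_{j+1}-w_j=\nu\,(1-\theta w_j)+o\big(1+|\theta|w_j\big)\,.
\]
For fixed $j$, $w_j$ is bounded. Passing to a subsequence, we may assume that $n\theta$ converges in $[-\infty,\infty]$.

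\smallskip\noindent
\textbullet\ Suppose that $n\theta\to\tau\in\RR$. By the discrete Gr\"onwall lemma, $w_j=O(n)$ for $j\leq n$, and $w_{\lfloor nt\rfloor}/n$ converges to the solution of $w'=\nu(1-\tau w)$ with $w(0)=0$. Thus
\begin{equation}\label{eq:window}
h(u_n)\sim\frac{\tau}{n\,(1-e^{-\nu\tau})}\,,
\end{equation}
read as $1/(\nu n)$ if $\tau=0$. This is \eqref{eq:RV} if $\tau\geq0$. If $\tau<0$, we also use that $h^{-1}(e^{\nu\tau}x)\sim e^\tau h^{-1}(x)$ and $e^\tau\sim\lambda^n$.

\smallskip\noindent
\textbullet\ Suppose that $n\theta\to+\infty$. Fix $\tau>0$ and let $n_1=\lfloor\tau/\theta\rfloor$. The sequence $(u_j)$ is non-increasing, because $\ell(1)\geq c>\theta$. So $u_\infty\leq u_n\leq u_{n_1}$. We have $\ell(u_\infty)=\theta$, hence $h(u_\infty)\sim\theta$. By \eqref{eq:window}, $h(u_{n_1})\sim\theta/(1-e^{-\nu\tau})$. Letting $\tau\to\infty$ gives $u_n\sim h^{-1}(\theta)$, as required.

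\smallskip\noindent
\textbullet\ Suppose that $n\theta\to-\infty$. Fix $\tau>0$ and let $n_1=\lfloor\tau/|\theta|\rfloor$. Then
\[
\lambda^{-n}u_n=\lambda^{-n_1}u_{n_1}\exp\Big(-\sum_{j=n_1}^{n-1}\ell(u_j)\Big)\,.
\]
By the first case, $\lambda^{-n_1}u_{n_1}\sim(1-e^{-\nu\tau})^{-1/\nu}h^{-1}(|\theta|)$. Since $u_{n_1+i}\leq\lambda^iu_{n_1}$, Potter's bounds show that the sum is at most $Ch(u_{n_1})/|\theta|$. By \eqref{eq:window}, this tends to $C/(e^{\nu\tau}-1)$. Letting $\tau\to\infty$ gives $u_n\sim\lambda^nh^{-1}(|\theta|)$, as required.\qed

\subsection{The subcritical lower bound: proof of Corollary~\ref{cor:gap}}

For $y\leq1$, the hypothesis gives $\varrho(y)=y^s\,\bE[(Z\wedge y^{-1})^q]\leq Ch_0(y)$. By \eqref{eq:ell} and Karamata's theorem, $\ell(y)\leq Ch_0(y)$. Let $v:=1\wedge h_0^{-1}(1-\lambda)$, so that $v\geq c\,h_0^{-1}(1-\lambda)$. Since $H$ is non-decreasing and $H(y)\leq\lambda y$, we have
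\[
u_n\geq H^{\circ n}(v)\geq\lambda^nv\,\exp\Big(-C\sum_{j\geq0}h_0(\lambda^jv)\Big)\,.
\]
By Potter's bounds, the sum is at most $Ch_0(v)/(1-\lambda)\leq C$. Theorem~\ref{thm:mean}(i) concludes the proof.\qed

\end{document}
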